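\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{\top}
\newcommand{\ep}{\varepsilon}
\newcommand{\nj}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\va}{{\bm a}}
\newcommand{\ve}{{\bm e}}
\newcommand{\vg}{{\bm g}}
\newcommand{\vh}{{\bm h}}
\newcommand{\vp}{{\bm p}}
\newcommand{\vu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\vw}{{\bm w}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vz}{{\bm z}}
\newcommand{\vphi}{{\bm\phi}}
\newcommand{\vzeta}{{\bm\zeta}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\vom}{{\bm\omega}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
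\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The threshold for benign landscapes]{The sharp sampling threshold for benign landscapes in phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of $\vx\in\R^n$ from $m$ Gaussian magnitude measurements by minimizing an empirical loss. Several losses are known to have a benign landscape when $m\ge Cn$, for a large unspecified $C$. We determine the smallest sampling ratio at which this is possible, among smooth losses that may use a bounded number of auxiliary vectors. It is the threshold $\delta_*\approx1.13$ of approximate message passing, well below the ratio $2$ needed for injectivity. Above $\delta_*$ we construct a loss whose only local minimizers give $\pm\vx$ exactly. On this loss, plain gradient descent from a random initial guess reaches accuracy $\epsilon$ in $O(\log(n/\epsilon))$ iterations. Below $\delta_*$ we prove that every loss in the class has approximate local minimizers far from the signal, so that no choice of loss has the strict saddle property with dimension-free constants.
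\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Phase retrieval, the basic inverse problem of diffractive imaging, asks for a signal $\vx$ given only the magnitudes
\[
y_i=|\nj{\va_i,\vx}|,\qquad i=1,\ldots,m.
\]
We work in the real Gaussian model. The signal $\vx\in\R^n$ is a fixed unit vector, the $\va_i\sim N(0,I_n)$ are the independent rows of a matrix $A$, and $m/n\to\delta\in(0,\infty)$. The phrase \emph{with high probability} means with probability tending to one as $n\to\infty$.

The first gradient methods with guarantees start from a spectral estimate \cite{WF,TWF}. Sun, Qu and Wright \cite{SQW} showed that this start can be dispensed with when $m\gtrsim n\log^3n$, because the intensity loss is then benign: its local minimizers are global and its saddle points have negative curvature. Li, Cai and Wei \cite{LCW} reached $m\ge Cn$ by modifying that loss. Cai, Huang, Li and Wang \cite{CHLW}, whose paper is our starting point, did the same with a smoothed amplitude loss. Benign landscapes have also been obtained by overparametrization, in which the unknown vector is replaced by a matrix with several columns \cite{McRae,CJWX}.

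\subsection{Motivation and Related Work}
These results show that the design of the loss matters, but they do not say how much it can achieve. The constant $C$ in \cite{LCW,CHLW} is unspecified, and the experiments in \cite{CHLW} succeed at about $m=4.5n$. For comparison, $n+1$ measurements determine a fixed signal up to sign, and $2n-1$ are needed to determine all signals \cite{BCE}. This raises the question we address: \emph{how many measurements are needed for some loss to have a benign landscape?}

A candidate answer comes from approximate message passing (AMP). Let $\Omega,N$ be independent standard Gaussians. For $0\le q<1$ put $G=\sqrt q\,\Omega+\sqrt{1-q}\,N$ and $Y=|G|$, and define
\begin{equation}\label{eq:J}
J(q)=\E\big[(\E[N\mid\Omega,Y])^2\big],\qquad \delta_*=\sup_{0<q<1}\frac{q}{J(q)}.
\end{equation}
This is the exact recovery threshold of Bayes-optimal AMP. Numerically $\delta_*\approx1.13$ \cite{BKMMZ}, and the Appendix proves $1<\delta_*\le1.9$. AMP has been analyzed from a spectral start \cite{MV} and recently from a random start \cite{CSX}. It uses time-dependent updates with memory terms, so these analyses do not provide a landscape. Lattice methods work with fewer measurements, but tolerate only exponentially small noise \cite{SZB}.

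In the other direction, Celentano, Montanari and Wu \cite{CMW,MW} proved that no first order method beats AMP within a bounded number of iterations. This does not rule out a benign landscape. Leaving a saddle point may take $\log n$ iterations. More seriously, the Hessian of an empirical loss has Lipschitz constant of order $\sqrt n$, so negative curvature guarantees a decrease of only $1/n$.

For particular losses, randomly initialized gradient descent is analyzed in \cite{CCFM} with $n\,\mathrm{polylog}(n)$ measurements and in \cite{KJWSM} with $Cn$ measurements. Maillard, Bonnaire and Biroli \cite{MBB} count the critical points of a family of intensity losses by the Kac--Rice method. We know of no earlier benign landscape with $m<2n$, and of no obstruction above $m=n$ that applies to all losses.

\subsection{Our contributions}
We show that the answer is $\delta_*$. We consider losses of the form
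\begin{equation}\label{eq:model}
F(Z)=\frac1m\sum_{i=1}^m\ell(Z^\T\va_i,y_i)+R(Z^\T Z),\qquad Z=(\vz_1,\ldots,\vz_k)\in\R^{n\times k},
\end{equation}
where $k,\ell,R$ depend neither on $n$ nor on the data. The last column $\vz_k$ is the estimate of $\vx$, and $\norm Z$ is the Frobenius norm.

\begin{definition}\label{def:model}
The model \eqref{eq:model} is \emph{admissible} if $R$ is $C^2$ and the following hold for some constant $C$.
\begin{enumerate}
\item The function $\ell(u,y)$ is measurable and $C^2$ in $u\in\R^k$. Its Hessian in $u$ is bounded by $C$ and, for each $y>0$, uniformly continuous in $u$. Also $|\ell(0,y)|+|\nabla\ell(0,y)|^2\le C(1+y^2)$.
\item With high probability $F(Z)\ge\norm Z^2/C-C$ for all $Z$.
\end{enumerate}
\end{definition}

For $\delta>1$, the loss of \cite{CHLW} is admissible with $k=1$ and $R=0$ once its smoothing function is rounded off to be $C^2$. The quartic intensity loss is not, since its second derivative is unbounded.

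\begin{definition}\label{def:benign}
A point $Z$ is an \emph{$\ep$-local minimizer} if $\norm{\nabla F(Z)}\le\ep$ and $\nabla^2F(Z)\succeq-\ep I$. The model is \emph{benign} at ratio $\delta$ if for every $r>0$ there is $\ep>0$ such that, with high probability, the last column of every $\ep$-local minimizer is within distance $r$ of $\pm\vx$.
\end{definition}

This is the strict saddle property of \cite{GHJY}, with constants independent of $n$ and with no convexity required near the solution.

\begin{theorem}\label{thm:main}
If $\delta>\delta_*$, some admissible model is benign. If $\delta<\delta_*$, none is.
\end{theorem}

Both halves hold in a stronger form.

\begin{theorem}\label{thm:above}
Let $\delta>\delta_*$. There are an admissible model with $\ell,R\in C^\infty$ and constants $\ep,\mu,C>0$ such that the following hold with high probability.
\begin{enumerate}
\item[(a)] $F$ has exactly two local minimizers $\pm Z_*$. Both are global, and the last column of $Z_*$ equals $\vx$.
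\item[(b)] $\nabla^2F\succeq\ep I$ within distance $\ep$ of $\pm Z_*$, and every $\ep$-local minimizer satisfies $\dist(Z,\pm Z_*)\le C\norm{\nabla F(Z)}$. In particular, at every other critical point the Hessian has an eigenvalue below $-\ep$.
\item[(c)] Let $Z^0$ have independent $N(0,\frac1{4n})$ entries, and let $Z^{t+1}=Z^t-\mu\nabla F(Z^t)$. Then $\dist(Z^t,\pm Z_*)\le\epsilon$ for all $\epsilon\in(0,1)$ and $t\ge C\log(n/\epsilon)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:below}
Suppose that $\delta J(q)<q$ for some $q\in(0,1)$. For every admissible model and every $\ep>0$, with high probability $F$ has an $\ep$-local minimizer whose columns all lie within distance $\ep$ of a subspace $\mathcal V$ with $\dist(\vx,\mathcal V)^2\ge1-q$.
\end{theorem}

Thus gradient descent on one fixed loss, from a random initial guess, needs no more measurements than optimal message passing with a spectral start.

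\begin{remark}
Theorem \ref{thm:below} covers every $k$, including $k=1$. The loss in Theorem \ref{thm:above} uses $k=O(1/(\delta-\delta_*))$ columns as $\delta\downarrow\delta_*$, and its constants are not meant to be practical. We do not know whether $k=1$ suffices down to $\delta_*$. We do not treat $\delta=\delta_*$ or complex measurements.
\end{remark}

\subsection{Organization}
Section \ref{sec:outline} describes the strategy and states three tools. Section \ref{sec:proof} constructs the loss, analyzes its landscape and proves the converse. The technical proofs are in the Appendix.

\section{Outline of the Proof}\label{sec:outline}
\begin{description}
\item[Step 1] Find a recursion of bounded length that leads from the top eigenvector of a data matrix to a small neighborhood of $\vx$.
\item[Step 2] Give each iterate its own column of $Z$ and its own loss, and add these losses with rapidly decreasing weights.
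\item[Step 3] For the converse, show that any macroscopic decrease available near a point can be matched, up to a constant factor, using few products with $A$ and $A^\T$. Below $\delta_*$, so few products cannot locate $\vx$.
\end{description}

\subsection{Step 1}
We use the state evolution theorem for generalized AMP \cite{BM,JM,BMN}; see also \cite[Sections 2 and 4]{FVRS}. Scalar functions act on vectors entrywise.

\begin{lemma}[State evolution]\label{lem:SE}
Let $f_0,f_1,\ldots$ be Lipschitz $C^1$ functions of two variables. Let $\vz^0=\rho_0\vx+\sqrt{1-\rho_0^2}\,\vxi$, where $0<\rho_0<1$ and $\vxi\sim N(0,I_n/n)$ is independent of $A$. Put $\vw^0=A\vz^0$ and
\begin{equation}\label{eq:AMP}
\vz^{t+1}=\tfrac\delta mA^\T f_t(\vw^t,\vy)-b_t\vz^t,\qquad \vw^{t+1}=A\vz^{t+1}-f_t(\vw^t,\vy),
\end{equation}
with $b_t=\delta\,\E\,\partial_1f_t(\Omega_t,Y)$ and $Y=|G|$. For fixed $t$, the empirical law of the rows of $(A\vx,\vw^0,\ldots,\vw^t)$ converges in probability, in the Wasserstein distance $W_2$, to the law of a centered Gaussian vector $(G,\Omega_0,\ldots,\Omega_t)$. Its covariance is the limit of the Gram matrix of $(\vx,\vz^0,\ldots,\vz^t)$. Writing $\rho_t=\E G\Omega_t$ and $f_t=f_t(\Omega_t,Y)$, and assuming $\E f_t^2>0$, we have
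\[
\rho_{t+1}=\delta\,\frac{\E[(G-\E[G|\Omega_t])f_t]}{\Var(G|\Omega_t)},\qquad
\E\,\Omega_{t+1}\Omega_{j+1}=\rho_{t+1}\rho_{j+1}+\delta\,\E f_tf_j .
\]
\end{lemma}

To start the recursion at an eigenvector, we approximate that vector by a preliminary linear phase of \eqref{eq:AMP}. This device is due to Mondelli and Venkataramanan \cite{MV}.

\subsection{Step 2}
The loss of the first column is minimized at the eigenvector. Each intermediate loss is strongly convex in its own column, and its minimizer approximately performs one step of \eqref{eq:AMP}. The last column carries a smoothed amplitude loss, as in \cite{CHLW}, which makes the recovery exact. The weights prevent later columns from disturbing earlier ones.

\subsection{Step 3}
A \emph{procedure} sees $\vy$ and independent random numbers, and runs for at most $n^{1/10}$ rounds. In round $t$ it chooses a unit vector $\vphi_t\in\R^m$ orthogonal to the earlier $\vphi_j$ and receives an answer. It then chooses a unit vector $\vv_t\in\R^n$ orthogonal to the earlier $\vv_j$ and receives a second answer. Its choices are arbitrary measurable functions of its \emph{record}, meaning all that it has seen. Put $\hat A=A/\sqrt m$ and $L=2+\delta^{-1/2}$.

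\begin{prop}\label{prop:query}
Let $\delta J(q)<q$, and let $\vx$ be uniform on the sphere and independent of $A$. There is a rule for answering, each answer being a vector and a list of numbers, such that for every procedure the following hold with high probability.
\begin{enumerate}
\item[(a)] The answer vectors are within $e^{-n^{1/10}}$ of $A^\T\vphi_t$ and $A\vv_t$.
\item[(b)] $\sum_t\nj{\vv_t,\vx}^2\le q$.
\item[(c)] Fix $\ep>0$, and let $c=c(\ep,q,\delta)>0$ be small enough. Suppose that after each round the procedure specifies at most $e^{cn}$ real functions $\Gamma$ on $\{B\in\R^{m\times n}:\norm B_{\rm op}\le L\}$, each $1$-Lipschitz in operator norm. Then it can compute from its record numbers $\widehat\Gamma$ with $|\Gamma(\hat A)-\widehat\Gamma|\le\ep$ for all of them.
\end{enumerate}
\end{prop}

Part (b) adapts the orthogonalization argument of \cite{MW} to a query model like that of \cite{SER}. Part (c) will handle moves that change a few of the vectors $Z^\T\va_i$ by a large amount, which the Hessian does not describe.

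The next lemma handles the remaining part of a move. Write $U_i$ for the rows of $U\in\R^{m\times k}$, and set
\[
\cB_K=\{U:\ |U_i|\le K/\sqrt m\text{ for all }i\}.
\]

\begin{lemma}\label{lem:filter}
Given $C\ge1$ and $\ep,\kappa'\in(0,1)$, there is $\kappa>0$, and for each $K\ge1$ there is $K'$, with the following property. Let $d=nk+1$. Let $\cQ$ be a quadratic form on $\R^d$ and let $\cA:\R^d\to\R^{m\times k}$ be linear, with $\norm\cQ_{\rm op},\norm\cA_{\rm op}^2\le C$. Suppose that some unit vector $\vp_0$ satisfies
\[
\cQ(\vp_0)\le-4\ep,\qquad\dist(\cA\vp_0,\cB_K)\le\kappa.
\]
Then a randomized method using $O(\log^5n)$ products with $\cQ,\cA,\cA^\T$ lists $O(\log^3n)$ unit vectors, and with high probability one of them satisfies
\[
\cQ(\vp)\le-\ep,\qquad\dist(\cA\vp,\cB_{K'})\le\kappa'.
\]
Products with unit vectors may carry errors of size $n^{O(1)}e^{-n^{1/10}}$.
\end{lemma}

The method is a variant of the matrix exponential filter of Dong, Hopkins and Li \cite{DHL}. Proposition \ref{prop:query} and Lemma \ref{lem:filter} are proved in the Appendix.

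\section{Proof of the main results}\label{sec:proof}
\subsection{Notation and General Assumptions}
Constants $c,C>0$ never depend on $n$ and may change between lines. We work on the high probability event $\norm{\hat A}_{\rm op}\le L$. We write $\nabla_j$ for the gradient in $\vz_j$. In Sections \ref{sec:rec}--\ref{sec:GD} we assume $\delta>\delta_*$, so that $\delta>1$ and $L\le3$.

\subsection{From an Eigenvector to the Signal}\label{sec:rec}
We fix a smooth, bounded, Lipschitz function $T$ such that, with $T=T(Y)$,
\begin{equation}\label{eq:T}
\E T=0,\qquad\delta\,\E[T(Y^2-1)]=1,\qquad\delta\,\E T^2<1,\qquad\inf T>-1.
\end{equation}
To obtain it, center $y^2/(1+\theta y^2)$ and scale it to satisfy the second condition. As $\theta\downarrow0$, both $\delta\E T^2$ and $-\inf T$ tend to $1/(2\delta)<1$. Put $\tilde T=T/(1+T)$ and
\[
M=\frac\delta m\sum_{i=1}^m\tilde T(y_i)\va_i\va_i^\T .
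\]
Let $\lambda_1\ge\lambda_2$ be its two largest eigenvalues, and let $\vv$ be a unit top eigenvector with $\nj{\vv,\vx}\ge0$. Matrices of this kind are studied in \cite{LL,MM}.

\begin{lemma}\label{lem:gap}
There is $\gamma\in(0,1/4]$ such that $\lambda_2\le1-2\gamma$ with high probability.
\end{lemma}
The proof is in the Appendix.

Given $f_1,\ldots,f_{k-2}$, define functions of $u\in\R^k$ and $y$ by
\[
\omega_1=\frac{u_1}{1+T(y)},\qquad\omega_{j+1}=u_{j+1}-f_j(\omega_j,y).
\]
Let $\vw_j\in\R^m$ have entries $\omega_j(Z^\T\va_i,y_i)$. It depends on $Z$ only through $\vz_1,\ldots,\vz_j$.

\begin{lemma}\label{lem:rec}
We have $\lambda_1\to1$ in probability. For every $r>0$ there are $k\ge2$, numbers $b_j$, and functions $f_j\in C_c^\infty(\R\times(0,\infty))$, odd in the first variable, such that the recursion
\begin{equation}\label{eq:rec}
\vz_1=\sqrt{\lambda_1}\,\vv,\qquad\vz_{j+1}=\tfrac\delta mA^\T f_j(\vw_j,\vy)-b_j\vz_j\quad(1\le j\le k-2)
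\end{equation}
satisfies $\norm{\vz_{k-1}-\vx}\le r$ with high probability.
\end{lemma}
\begin{proof}
First run \eqref{eq:AMP} with $f_t(\omega,y)=T(y)\omega$, so that $b_t=0$. This function is Lipschitz in $\omega$ uniformly in $y$. Lemma \ref{lem:SE} extends to it by clipping $\omega$ smoothly at a high level and letting the level tend to infinity, since the limiting laws have Gaussian tails.

Choose $\rho_0\in(0,1)$ and $s_0=\sqrt{1-\rho_0^2}$ with
\[
s_0^2=\delta\big(\rho_0^2\,\E[T^2Y^2]+s_0^2\,\E T^2\big),
\]
which is possible because $\delta\E T^2<1$. If $\Omega_t=\rho_0G+s_0W$ with $W$ an independent standard Gaussian, then $G-\rho_0\Omega_t=s_0(s_0G-\rho_0W)$. So \eqref{eq:T} gives $\rho_{t+1}=\rho_0$ and $\E\Omega_{t+1}^2=1$. Hence the law of $(G,\Omega_t)$ does not depend on $t$, the difference $\Omega_t-\Omega_{t-1}$ is independent of $G$, and
\[
\E(\Omega_{t+1}-\Omega_t)^2=\delta\,\E T^2\cdot\E(\Omega_t-\Omega_{t-1})^2 .
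\]
These differences decay geometrically. Also $A\vz^t-(1+T(\vy))\vw^t=T(\vy)(\vw^{t-1}-\vw^t)$. It follows that
\[
m^{-1/2}\Big\|\vw^t-\frac{A\vz^t}{1+T(\vy)}\Big\|\qquad\text{and}\qquad\norm{M\vz^t-\vz^t}
\]
tend to zero in probability as $n\to\infty$ and then $t\to\infty$. Since $\norm{\vz^t}\to1$ and $\nj{\vz^t,\vx}\to\rho_0>0$, Lemma \ref{lem:gap} gives $\lambda_1\to1$ and $\norm{\vz^t-\vv}\to0$ in the same sense.

Now continue \eqref{eq:AMP} with nonlinear functions. Suppose that the current $\Omega$ has variance one and that $G=\sqrt q\,\Omega+\sqrt{1-q}\,N$. Apply a function $f$, scaled so that the next $\Omega$ also has variance one. The next squared correlation $q'$ satisfies
\[
\frac{q'}{1-q'}=\frac{\delta\,(\E Nf)^2}{(1-q)\,\E f^2}.
\]
For $f=\E[N|\Omega,Y]$, which is odd in $\Omega$, the right side is $\delta J(q)/(1-q)\ge(\delta/\delta_*)\,q/(1-q)$. Approximating this $f$ in $L^2$ by odd functions in $C_c^\infty$, we can multiply $q/(1-q)$ by at least $\sqrt{\delta/\delta_*}$ at each step, with positive correlation. After a fixed number $k-2$ of steps we have $2-2\sqrt q\le r^2/4$.

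These functions do not depend on the length $t$ of the linear phase. The result of the $k-2$ steps is a Lipschitz function of $(\vz^t,\vw^t/\sqrt m)$, with a constant independent of $t$ and $n$. Taking $t$ large proves the lemma.
\end{proof}

\subsection{Construction of the Loss}
\begin{lemma}\label{lem:amp}
There are $c_0,r_0\in(0,1/2]$ and a smooth function $\ell_*(u,y)\ge0$, even in $u\in\R$ and satisfying Definition \ref{def:model}(1), such that with high probability $\cL(\vz)=\frac1m\sum_i\ell_*(\nj{\va_i,\vz},y_i)$ satisfies
\[
\cL(\vx)=0,\qquad\nabla^2\cL\succeq-c_0I\ \text{ everywhere},\qquad\nabla^2\cL(\vz)\succeq c_0I\ \text{ if }\norm{\vz-\vx}\le r_0.
\]
\end{lemma}
\begin{proof}
The least singular value of an $m'\times n$ Gaussian matrix is below $\sqrt{m'}-\sqrt n-t$ with probability at most $e^{-t^2/2}$ \cite{DS}. Since $\delta>1$, a union bound gives $\theta,c_0\in(0,1/2]$ such that with high probability
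\[
\frac1m\sum_{i\notin S}\va_i\va_i^\T\succeq2c_0I\qquad\text{for all }|S|\le\theta m.
\]
Let $\kappa=c_0/9$. Choose a smooth even $\psi$ such that $\psi(t)=\frac12(|t|-1)^2$ for $|t|\ge1-\kappa/4$, and such that $\psi''$ is nondecreasing on $[0,1]$ with values in $[-\kappa,1]$. The constraint $\int_0^1\psi''=0$ can be met, and then $\psi\ge0$. Choose $y_0>0$ with $\PP(Y<y_0)\le\theta/4$, and a smooth cutoff $0\le\vartheta\le1$ that vanishes near $0$ and equals $1$ on $[y_0,\infty)$. Put $\ell_*(u,y)=\vartheta(y)y^2\psi(u/y)$.

We have $\partial_u^2\ell_*\ge-\kappa$ everywhere, which gives the global bound. At the $i$th measurement $\partial_u^2\ell_*=1$, unless $y_i<y_0$ or $|\nj{\va_i,\vz-\vx}|>\kappa y_0/4$. If $\norm{\vz-\vx}\le r_0$ and $r_0$ is small, there are at most $\theta m$ such indices. Hence $\nabla^2\cL(\vz)\succeq(2c_0-9\kappa)I=c_0I$.
\end{proof}

Apply Lemma \ref{lem:rec} with $r=r_0/16$. Let $\chi(t)=\Lambda\tanh(t/\Lambda)$ for a large constant $\Lambda$. Let $P$ be smooth and convex, with $P=0$ on $(-\infty,r_0^2/16]$ and $P'=1$ on $[r_0^2/4,\infty)$. For $1\le j\le k-2$ define
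\begin{align*}
F_1&=\tfrac14\norm{\vz_1}^4-\tfrac12\vz_1^\T M\vz_1,\\
F_{j+1}&=\tfrac12\norm{\vz_{j+1}+b_j\vz_j}^2-\tfrac\delta m\big\langle\chi(A\vz_{j+1}),f_j(\vw_j,\vy)\big\rangle,\\
F_k&=\cL(\vz_k)+P(\norm{\vz_k-\vz_{k-1}}^2).
\end{align*}
For a small constant $\eta>0$, our loss is
\begin{equation}\label{eq:loss}
F=F_1+\eta F_2+\cdots+\eta^{k-1}F_k.
\end{equation}
It has the form \eqref{eq:model}, it is even in $Z$, and the second and third derivatives of its $\ell$ in $u$ are bounded. Up to additive constants, the three kinds of terms are bounded below by $\norm{\vz_1}^2$, $\frac12\norm{\vz_{j+1}+b_j\vz_j}^2$ and $\norm{\vz_k-\vz_{k-1}}^2$. So the model is admissible.

Since $|\chi''|\le1/\Lambda$, for large $\Lambda$ we have $\nabla_j^2F_j\succeq\frac12I$ for $1<j<k$. Put $\vz_1^\circ=\sqrt{\lambda_1}\vv$, and for $1<j<k$ let $\vz_j^\circ$ minimize $F_j(\vz_1^\circ,\ldots,\vz_{j-1}^\circ,\cdot)$. Since $|1-\chi'(t)|\le|t|/\Lambda$, these vectors satisfy \eqref{eq:rec} up to errors $O(1/\Lambda)$. We fix $\Lambda$ so large that $\norm{\vz_{k-1}^\circ-\vx}\le r_0/8$.

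Suppose that $\norm{\vz_{k-1}-\vx}\le r_0/4$. Then $\nabla_k^2F_k\succeq c_0I$ for every $\vz_k$. Indeed, the penalty is convex, and either $\norm{\vz_k-\vx}\le r_0$ or the penalty has Hessian $2I$. Both nonnegative terms of $F_k$ vanish at $\vz_k=\vx$, so
\begin{equation}\label{eq:exact}
\nabla_kF_k=0\iff\vz_k=\vx.
\end{equation}
Set $Z^\circ=(\vz_1^\circ,\ldots,\vz_{k-1}^\circ,\vx)$.

Finally, with $\vz_0=0$ and constants independent of $\eta$, the definitions give
\begin{gather}
\nj{\nabla_jF_j,\vz_j}\ge\norm{\vz_j}\big(\norm{\vz_j}-C-C\norm{\vz_{j-1}}\big)\qquad(1\le j\le k),\label{eq:radial}\\
\norm{\nabla^2F_j}_{\rm op}\le C,\qquad\norm{\nabla F_j(Z)}\le C\norm Z\qquad(2\le j\le k).\label{eq:smooth}
\end{gather}

\subsection{Negative Curvature and Strong Convexity}
In this subsection and the next, constants do not depend on $\eta$ unless we say so. We may assume $\lambda_1-\lambda_2\ge\gamma$ and $|\lambda_1-1|\le0.1$. Write $\vz_1=a\vv+\vz_\perp$ with $\vz_\perp\perp\vv$.

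\begin{lemma}\label{lem:locate}
Fix $a_0>0$ and let $\eta$ be small enough. Suppose that $\norm{\nabla F(Z)}\le\eta^k$, and that either $\nabla^2F(Z)\succeq-\eta I$ or $|a|\ge a_0$. Then $\dist(Z,\pm Z^\circ)\le C\eta$.
\end{lemma}
\begin{proof}
By \eqref{eq:smooth}, $\norm{\nabla_jF_j}\le C\eta(1+\norm Z)$ for all $j$. Applying \eqref{eq:radial} for $j=1,\ldots,k$ in turn gives $\norm Z\le C+C\eta\norm Z$. Hence $\norm Z\le C$ and $\norm{\nabla_jF_j}\le C\eta$. For $j=1$ this reads
\begin{equation}\label{eq:first}
|(\norm{\vz_1}^2-\lambda_1)a|\le C\eta,\qquad\big\|(\norm{\vz_1}^2I-M)\vz_\perp\big\|\le C\eta.
\end{equation}

Suppose that $\norm{\vz_1}^2<\lambda_1-\gamma/2$. Then $|a|\le C\eta<a_0$. The second derivative of $F$ in the direction $(\vv,0,\ldots,0)$ is at most $\norm{\vz_1}^2-\lambda_1+2a^2+C\eta\le-\gamma/4$. This contradicts both alternatives.

So $\norm{\vz_1}^2\ge\lambda_1-\gamma/2$, and \eqref{eq:first} gives in turn $\norm{\vz_\perp}\le C\eta$, $|a|\ge1/2$ and $|a^2-\lambda_1|\le C\eta$. Replacing $Z$ by $-Z$ if necessary, $\norm{\vz_1-\vz_1^\circ}\le C\eta$.

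If the first $j-1$ columns are within $C\eta$ of those of $Z^\circ$, then \eqref{eq:smooth} gives $\norm{\nabla_jF_j(\vz_1^\circ,\ldots,\vz_{j-1}^\circ,\vz_j)}\le C\eta$. Strong convexity in $\vz_j$ yields $\norm{\vz_j-\vz_j^\circ}\le C\eta$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:convex}
There are $r_1,c>0$ such that, for small $\eta$, $\nabla^2F(Z)\succeq c\eta^{k-1}I$ whenever $\dist(Z,\pm Z^\circ)\le r_1$.
\end{lemma}
\begin{proof}
The matrix $\nabla^2F_1=\norm{\vz_1}^2I+2\vz_1\vz_1^\T-M$ is at least $\gamma I$ at $\vz_1^\circ$. So for small $r_1\le r_0/8$ we have $\nabla_j^2F_j\succeq2cI$ on these balls for every $j$. Given a direction $V=(\vv_1,\ldots,\vv_k)$, put $t_j=\eta^{(j-1)/2}\norm{\vv_j}$. Since $F_j$ involves only the first $j$ columns, \eqref{eq:smooth} gives
\[
\eta^{j-1}\nabla^2F_j[V,V]\ge2ct_j^2-C\sqrt\eta\sum_it_i^2.
\]
Summing over $j$ proves the claim.
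\end{proof}

\subsection{Random Initialization}\label{sec:GD}
\begin{lemma}\label{lem:escape}
There is $a_0>0$ such that, for small enough $\eta$ and $\mu$, the following holds with high probability. The iterates of Theorem \ref{thm:above}(c) stay in a ball of constant radius, and they satisfy $|a|\ge a_0$ for all $t\ge C\mu^{-1}\log n$.
\end{lemma}
\begin{proof}
Put $B_0=0$ and $B_j=C+CB_{j-1}+3$, with $C$ from \eqref{eq:radial}. On the set where $\norm{\vz_j}\le B_j$ for all $j$, one step changes $\vz_j$ by $-\mu\eta^{j-1}(\nabla_jF_j+O(\eta))$. For small $\mu,\eta$ this change has norm at most one, and by \eqref{eq:radial} it decreases $\norm{\vz_j}$ when $\norm{\vz_j}\ge B_j-1$. So the set is invariant. On it,
\begin{align*}
a&\mapsto\big(1+\mu(\lambda_1-\norm{\vz_1}^2)\big)a+O(\mu\eta),\\
\vz_\perp&\mapsto\big(I-\mu(\norm{\vz_1}^2I-M)\big)\vz_\perp+O(\mu\eta).
\end{align*}
The norm of $\vz_\perp$ decreases when $\norm{\vz_\perp}^2\ge\lambda_1-7\gamma/8$, and it always changes by $O(\mu)$. Hence the convex subset $\mathcal D$ on which also $\norm{\vz_\perp}^2\le\lambda_1-3\gamma/4$ is invariant. It contains $Z^0$ with high probability. On $\mathcal D$ the factor multiplying $a$ is at least $1+\mu\gamma/2$ when $a^2\le\gamma/4$. Thus, for $a_0\le\sqrt\gamma/4$ and $\eta\ll a_0$, the set $\mathcal D\cap\{|a|\ge a_0\}$ is invariant too.

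It remains to bound the time spent in $\mathcal D_0=\mathcal D\cap\{|a|<a_0\}$. Let $E=(\vv,0,\ldots,0)$. Take $a_0$, and then $\eta$, small. By the formula for $\nabla^2F_1$, the average of $\nabla^2F$ over any segment in $\mathcal D_0$ is within $\gamma/8$ of a symmetric operator $H$ such that, for some $\sigma\ge\gamma/2$,
\[
HE=-\sigma E,\qquad H\succeq(\gamma/2-\sigma)I\ \text{ on }E^\perp.
\]
Suppose that two points of $\mathcal D_0$ differ by $dE+D$, with $D\perp E$ and $\norm D\le|d|$. After one step their difference satisfies
\[
|d'|\ge(1+\mu\sigma-\mu\gamma/4)|d|\ge\norm{D'}.
\]
Consequently, on any line parallel to $E$, the starting points that remain in $\mathcal D_0$ for $t$ steps form a set of diameter at most $2a_0(1+\mu\gamma/4)^{-t}$. The coordinate $\nj{Z^0,E}$ is independent of the others and has density at most $\sqrt n$. Taking $t=C\mu^{-1}\log n$ proves the lemma.
\end{proof}

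\subsection{Local Descent Below the Threshold}
We now fix any admissible model and work in the setting of Proposition \ref{prop:query}. By linearity, one round computes the product of $A$ or $A^\T$ with any vector. The errors are smaller than every power of $n$, and we call such errors negligible. With high probability $F(0)\le C$, so the set $\{F\le F(0)\}$ is bounded, and $\nabla F$ is bounded and Lipschitz on bounded sets.

Call $Z$ \emph{$(\ep,r)$-minimal} if $F(Z')\ge F(Z)-\ep r^2$ whenever $\norm{Z'-Z}\le r$.

\begin{lemma}\label{lem:step}
For every $\ep\in(0,1)$ there are $r\in(0,\ep)$ and $c_1>0$ with the following property. Let $Z$ be determined by the current record, with $F(Z)\le F(0)$. In $O(\log^5n)$ further rounds a procedure can find $Z^+$ such that, with high probability, either $Z$ is $(\ep,r)$-minimal or $F(Z^+)\le F(Z)-c_1$.
\end{lemma}
\begin{proof}
We choose constants in the order $\kappa',\kappa,\lambda,K,K',r$. The constant $C$ depends on none of them. The symbol $o_r(1)$ denotes a bound that tends to zero with $r$ when the earlier constants are fixed, uniformly for large $n$. The procedure lists several candidates, evaluates $F$ at each, and keeps the best.

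One candidate is a gradient step. If $\norm{\nabla F(Z)}\ge r^2$, it lowers $F$ by $cr^4$. So we assume that $\norm{\nabla F(Z)}<r^2$ and that $Z$ is not $(\ep,r)$-minimal.

\emph{A local expansion.} Let $u_i$ be the computed value of $Z^\T\va_i$, and put $\ell_i=\ell(\cdot,y_i)$ and $D_i=\nabla^2\ell_i(u_i)$. Define
\begin{align*}
\psi_i(w)&=\ell_i(u_i+w)-\ell_i(u_i)-\nj{\nabla\ell_i(u_i),w}-\tfrac12w^\T D_iw,\\
\Psi(U)&=\frac1{mr^2}\sum_i\psi_i(r\sqrt m\,U_i),\\
Q_B(V)&=\tfrac12\sum_i(BV)_i^\T D_i(BV)_i+\tfrac12\nabla_Z^2\big(R(Z^\T Z)\big)[V,V].
\end{align*}
The record determines all of these functions. For $V$ in any fixed ball,
\begin{equation}\label{eq:expand}
r^{-2}\big(F(Z+rV)-F(Z)\big)=Q_{\hat A}(V)+\Psi(\hat AV)+o_r(1).
\end{equation}
The remainder $\Psi$ need not be small. However, $\Psi(0)=0$ and $\norm{\nabla\Psi(U)}\le C\norm U$, and for any fixed $K_1,\varrho$,
\begin{equation}\label{eq:flat}
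|\Psi(U+W)-\Psi(U)|=o_r(1)\qquad\text{if }\norm U,\norm W\le\varrho,\ W\in\cB_{K_1}.
\end{equation}
To see this, fix $\nu>0$. There is $\theta>0$ such that, with high probability, for all but $\nu m$ indices $\nabla^2\ell_i$ varies by at most $\nu$ over distances at most $\theta$. If $\norm U\le2\varrho$ and $r$ is small, at most $\nu m$ rows have $r\sqrt m|U_i|>\theta$. Outside these $2\nu m$ rows, $|(\nabla\Psi(U))_i|\le\nu|U_i|$. On them, $W$ has norm at most $K_1\sqrt{2\nu}$. Thus $|\nj{\nabla\Psi(U),W}|\le2\nu\varrho^2+C\varrho K_1\sqrt\nu$, and \eqref{eq:flat} follows by integration.

\emph{Finding the sparse part of a move.} By \eqref{eq:expand}, some $V_0$ in the unit ball satisfies $Q_{\hat A}(V_0)+\Psi(\hat AV_0)\le-3\ep/4$. Separating the long rows, write $\hat AV_0=\Delta_0+W_0$, where $W_0\in\cB_K$ and $\Delta_0$ has at most $L^2m/K^2$ nonzero rows. For any $\Delta$ of this sparsity with $\norm\Delta\le L$, put
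\[
\Gamma_\Delta(B)=\min_{\norm V\le1}\big\{Q_B(V)+\Psi(\Delta)+\lambda\dist(BV-\Delta,\cB_K)\big\}.
\]
For $\norm B_{\rm op}\le L$ this is $(C+\lambda)$-Lipschitz in $B$ and in $\Delta$. The Lipschitz constant does not depend on $K$ or $r$. By \eqref{eq:flat}, $\Gamma_{\Delta_0}(\hat A)\le-3\ep/4+o_r(1)$.

Take a net of these sparse matrices with mesh $\ep/(24(C+\lambda))$. It contains a point with $\Gamma_\Delta(\hat A)\le-2\ep/3$. The logarithm of its size, divided by $n$, tends to zero as $K\to\infty$. So for large $K$, Proposition \ref{prop:query}(c) predicts all the values $\Gamma_\Delta(\hat A)$ on the net to within $\ep/12$. The procedure selects the $\Delta$ with the least prediction. Then $\Gamma_\Delta(\hat A)\le-\ep/2$, so some $V_1$ in the unit ball satisfies
\[
Q_{\hat A}(V_1)+\Psi(\Delta)\le-\ep/2,\qquad\dist(\hat AV_1-\Delta,\cB_K)\le C/\lambda.
\]

\emph{Completing the move.} For $\vp=(V,t)\in\R^{nk+1}$ define
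\[
\cQ(\vp)=Q_{\hat A}(V)+t^2\Psi(\Delta),\qquad\cA\vp=\hat AV-t\Delta.
\]
Products with these operators take $O(1)$ rounds. Let $\kappa$ be given by Lemma \ref{lem:filter} for $\ep/16$ and $\kappa'$, and take $\lambda=C/\kappa$. The unit vector along $(V_1,1)$ satisfies the hypothesis of that lemma. So the procedure obtains a list containing a unit vector $\vp=(V,t)$ with $\cQ(\vp)\le-\ep/16$ and $\dist(\cA\vp,\cB_{K'})\le\kappa'$.

If $|t|<\kappa'$, replace $t$ by $\kappa'$. This changes both bounds by at most $C\kappa'$. Now $\kappa'\le|t|\le1$ and
\[
\hat AV/t=\Delta+W/t+W'/t,\qquad W\in\cB_{K'},\quad\norm W\le C,\quad\norm{W'}\le C\kappa'.
\]
Apply \eqref{eq:flat} to $W/t$, and the bound on $\nabla\Psi$ to $W'/t$. We get
\[
Q_{\hat A}(V/t)+\Psi(\hat AV/t)\le t^{-2}\big(-\ep/16+C\kappa'\big)+o_r(1).
\]
Choose $\kappa'$ with $C\kappa'\le\ep/32$. By \eqref{eq:expand}, the candidate $Z+rV/t$ lowers $F$ by at least $\ep r^2/64$ when $r$ is small.
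\end{proof}

\subsection{Putting Things Together}
\begin{proof}[Proof of Theorem \ref{thm:above}]
Use the loss \eqref{eq:loss}. Take $a_0$ from Lemma \ref{lem:escape}, and then fix $\eta$ and $\mu$ small. The loss is coercive and even, so by Lemma \ref{lem:locate} it has a global minimizer $Z_*$ within $C\eta$ of $Z^\circ$. Since $\nabla_kF=\eta^{k-1}\nabla_kF_k$, the last column of $Z_*$ is $\vx$ by \eqref{eq:exact}.

Let $\ep=\eta^k$. By Lemma \ref{lem:locate}, every $\ep$-local minimizer lies within $C\eta\le r_1/4$ of $\pm Z^\circ$. There $F$ is strongly convex by Lemma \ref{lem:convex}. This proves (a) and (b), with a constant that now depends on $\eta$.

By Lemma \ref{lem:escape}, the iterates are bounded and satisfy $|a|\ge a_0$ after $O(\log n)$ steps. Each step lowers $F$ by at least $\mu\norm{\nabla F}^2/2$. So within a bounded number of further steps some iterate has $\norm{\nabla F}\le\eta^k$. By Lemma \ref{lem:locate} it is within $r_1/2$ of $\pm Z_*$. By Lemma \ref{lem:convex}, every later step shrinks this distance by a fixed factor. This proves (c).
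\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
By rotation invariance, the probability in question is the same for every unit vector $\vx$. So we may take $\vx$ uniform and use Proposition \ref{prop:query}. We may also assume $\ep<1$.

Start at $Z=0$ and apply Lemma \ref{lem:step} a large constant number of times, querying the columns of each point visited. This takes $O(\log^5n)$ rounds. Since $F(0)-\inf F\le C$, with high probability one of these points $Z$ is $(\ep,r)$-minimal. Its columns lie in $\mathcal V=\operatorname{span}\{\vv_t\}$, and $\dist(\vx,\mathcal V)^2\ge1-q$ by Proposition \ref{prop:query}(b).

Minimize $F(Z')+2\ep\norm{Z'-Z}^2$ over $\norm{Z'-Z}\le r$. On the boundary this function is at least $F(Z)+\ep r^2$, so the minimizer $Z'$ is interior. The optimality conditions give
\[
\norm{\nabla F(Z')}\le4\ep r,\qquad\nabla^2F(Z')\succeq-4\ep I.
\]
Also $\norm{Z'-Z}\le r<\ep$. Replacing $\ep$ by $\ep/4$ finishes the proof.
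\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim follows from Theorem \ref{thm:above}(a) and (b). If $\delta<\delta_*$, some $q\in(0,1)$ has $\delta J(q)<q$. For every $\ep>0$, Theorem \ref{thm:below} then gives an $\ep$-local minimizer whose last column is at distance at least $\sqrt{1-q}-\ep$ from $\pm\vx$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:query}]
\emph{The answers.} Put $\vg_0=A\vx$, $\alpha_t=\nj{\vv_t,\vx}$ and $s_t^2=1-\sum_{j\le t}\alpha_j^2$. We stop answering if $s_t^2<1-q$, and we shall show that this is unlikely. Let
\[
E_t=\operatorname{span}(\vx,\vv_1,\ldots,\vv_t),\qquad\Phi_t=\operatorname{span}(\vphi_1,\ldots,\vphi_t),
\]
and let $\vx,\ve_1,\ldots,\ve_t$ be the Gram--Schmidt basis of $E_t$. Then $\vv_t=\alpha_t\vx+\sum_{j\le t}l_{tj}\ve_j$, where $l_{tt}=s_t/s_{t-1}$ and $l_{tj}=-\alpha_t\alpha_j/(s_js_{j-1})$ for $j<t$.

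We use Gaussian conditioning as in \cite{Bol,BM}. Given $\vx$, $\vg_0$ and all products taken so far, the block of $A$ from $E^\perp$ to $\Phi^\perp$ is standard Gaussian. Let $\vzeta_t$ be the component of $A^\T\vphi_t$ orthogonal to $E_{t-1}$, plus an independent standard Gaussian vector in $E_{t-1}$. Let $\vg_t$ be the component of $A\ve_t$ orthogonal to $\Phi_t$, plus an independent standard Gaussian vector in $\Phi_t$. After a stop, draw these vectors afresh. Then $\vg_0,\vzeta_1,\vg_1,\ldots$ are independent standard Gaussian vectors, independent of $\vx$ and of the random numbers of the procedure. Moreover, for some scalars $b_t,c_{tj},d_{tj}$,
\begin{equation}\label{eq:answers}
A^\T\vphi_t=\vzeta_t+b_t\vx+\sum_{j<t}c_{tj}\vv_j,\qquad A\vv_t=\vom_t+\sum_{j\le t}d_{tj}\vphi_j,
\end{equation}
where $\vom_t=\alpha_t\vg_0+\sum_{j\le t}l_{tj}\vg_j$. With high probability all these scalars are at most $n$ in absolute value.

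Put $\vh_t=s_t^{-2}(\vg_0-\sum_{j\le t}\alpha_j\vom_j)$. Take the inner product of the first identity with $\vx-\sum_{j<t}\alpha_j\vv_j$, which is independent of $\vzeta_t$. Since $\vphi_t\perp\Phi_{t-1}$, with high probability
\begin{equation}\label{eq:b}
b_t=\nj{\vphi_t,\vh_{t-1}}+O(n^{1/3})\qquad\text{for all }t.
\end{equation}

Round $\alpha_t,b_t,c_{tj},d_{tj}$ to multiples of $e^{-2n^{1/10}}$, rounding $\alpha_t$ toward zero and $b_t$ to a nonzero value. Each answer consists of the new rounded scalars and the right side of the relevant identity in \eqref{eq:answers}, computed from the rounded scalars. This gives (a), provided we never stop. There are only $\exp(O(n^{3/10}))$ possible lists of rounded scalars.

\emph{Simulated runs.} Fix such a list, with $\sum\alpha_t^2\le q$. Feed the procedure the answers computed from this fixed list and from $\vx,\vzeta_t,\vg_t$. We call this a simulated run. Until it stops, the actual run coincides with one of the simulated runs. Therefore, if an estimate fails with probability at most $e^{-\sqrt n}$ in each simulated run, it holds in the actual run with high probability.

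In a simulated run, the record is equivalent to $\vy$, the random numbers, and the vectors $\vom_j$ and $\vzeta_j+b_j\vx$ received so far. The rows of $(\vg_0,\vom_1,\vom_2,\ldots)$ are i.i.d. Gaussian. Within a row, the $\vom$-entries are independent standard Gaussians, and the $j$th has covariance $\alpha_j$ with the $\vg_0$-entry. We may assume that $\max_iy_i\le\log n$ and $\sum_iy_i^4\le4m$, since this event does not depend on the list.

\emph{Proof of (b).} In a simulated run put $\bar\vh_t=\E[\vh_t\mid\vy,\vom_1,\ldots,\vom_t]$. For $j\le t$, the Gaussian vector $\vh_t-\vh_j$ is uncorrelated with $(\vg_0,\vom_1,\ldots,\vom_j)$, hence independent of it. So $\bar\vh_t$ is a martingale. Its entries are i.i.d. and subgaussian, with second moment $J(1-s_t^2)/s_t^2$. Appending one more $\alpha$ so that $\sum\alpha_j^2=q$ shows that this moment is at most $J(q)/(1-q)$. By Bernstein's inequality, in every simulated run
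\[
\norm{\bar\vh_t}^2\le m\big(J(q)/(1-q)+o(1)\big).
\]

For $j\le t$ write
\[
\vh_{j-1}-\bar\vh_{t-1}=(\vh_{j-1}-\vh_{t-1})+(\vh_{t-1}-\bar\vh_{t-1}).
\]
The first bracket is independent of $\vphi_j$ and has i.i.d. Gaussian entries of bounded variance. Given the record after round $t-1$, the second has independent centered entries bounded by $C\log n$. Hence $|\nj{\vphi_j,\vh_{j-1}-\bar\vh_{t-1}}|\le n^{1/3}$ except with probability $4\exp(-cn^{2/3}/\log^2n)$. By \eqref{eq:b} and Bessel's inequality, the actual run satisfies
\begin{equation}\label{eq:B}
\beta_t^2:=\sum_{j\le t}b_j^2\le n\Big(\frac{\delta J(q)}{1-q}+o(1)\Big).
\end{equation}

Return to a simulated run. The vector $\vxi=\beta_t^{-1}\sum_{j\le t}b_j(\vzeta_j+b_j\vx)$ equals $\beta_t\vx$ plus an independent standard Gaussian vector, and it is a sufficient statistic for $\vx$. Write
\[
\vx=\rho\,\vxi/\norm\vxi+\sqrt{1-\rho^2}\,\vw,\qquad\vw\perp\vxi .
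\]
Given the record, $\vw$ is uniform on the unit sphere of $\vxi^\perp$. Except with probability $e^{-\sqrt n}$, we have $\rho=\rho_*+o(1)$ with $\rho_*^2=\beta_t^2/(\beta_t^2+n)$, and $|\nj{\vv_j,\vw}|\le n^{-1/6}$ for all $j\le t$. Thus $\sum_{j\le t}\nj{\vv_j,\vx}^2\le\rho_*^2+o(1)$. By \eqref{eq:B} and $\delta J(q)<q$, this is less than $q$ in the actual run. So we never stop, which proves (b).

\emph{Proof of (c).} After round $t$, let $V$ and $\Phi$ be the matrices with columns $\vv_j$ and $\vphi_j$, and put $\Pi=I-VV^\T$. Gaussian conditioning gives
\begin{multline*}
A=(AV)V^\T+\Phi(A^\T\Phi)^\T\Pi\\
+(I-\Phi\Phi^\T)\Big[s_t^{-2}(\vg_0-AV\alpha)\vx^\T\Pi+\tilde A\big(\Pi-s_t^{-2}\Pi\vx\vx^\T\Pi\big)\Big],
\end{multline*}
where $\tilde A$ is standard Gaussian and independent of everything so far. We make three changes on the right side.
\begin{itemize}
\item Replace $AV$, $A^\T\Phi$, $\alpha$ and $s_t$ by their values in the record.
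\item Replace $\vx$ by $\rho_*\vxi/\norm\vxi+\sqrt{1-\rho_*^2}\,\vw$.
\item Replace $\tilde A$ by its Euclidean projection onto $\{\norm\cdot_{\rm op}\le L\sqrt m\}$.
\end{itemize}
Call the result $\sqrt m\,\Theta$. With high probability $\norm{\Theta-\hat A}_{\rm op}=o(1)$, and the recorded value of $AV$ has operator norm at most $L\sqrt m$.

Fix a simulated run and a record with this last property. Then $\Theta$ is a $C(q,\delta)$-Lipschitz function of $(\vw,\vg_0/\sqrt m,\tilde A/\sqrt m)$. Given the record, these three variables are independent. For each of them, a $1$-Lipschitz function of bounded oscillation is within $\ep$ of its mean except with probability $Ce^{-c(\ep)n}$. For $\vw$ and $\tilde A$ this is spherical and Gaussian concentration. The vector $\vg_0$ has independent entries $\pm y_i$, and changing $\theta m$ signs moves $\vg_0/\sqrt m$ by at most $2(4\theta)^{1/4}$. So the claim for $\vg_0$ follows from concentration of product measures in Hamming distance \cite{Ledoux}.

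Extend $\Gamma$ to a $1$-Lipschitz function on all matrices, and let $\widehat\Gamma$ be the mean of $\Gamma(\Theta)$ under this explicit conditional law. Integrating out the three variables in turn gives $|\Gamma(\Theta)-\widehat\Gamma|\le\ep/2$ except with probability $Ce^{-2cn}$, for some $c=c(\ep,q,\delta)>0$. A union bound over the functions, the rounds and the lists proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:filter}]
Identify $\cQ$ with its symmetric matrix, and set
\[
\beta=\frac{\log d}\ep,\quad N=\frac{10C^3}{\ep\kappa'^2},\quad j_0=\lceil N\beta\rceil,\quad\kappa^2=\frac\ep{8N},\quad\theta=\frac{\kappa^2}{K^2}.
\]
Start from $H_1=\beta\cQ$. For $j=1,\ldots,j_0$, let $X_j=e^{-H_j}/\Tr e^{-H_j}$ and do the following.

Draw $\lceil\log^2n\rceil$ samples $\vxi\sim N(0,X_j)$, up to a common scale, by applying $e^{-H_j/2}$ to Gaussian vectors. By Bernstein's inequality they estimate every $\sigma_i^2=\E|(\cA\vxi)_i|^2$ within a factor $2$, except with probability $e^{-c\log^2n}$. Let $S_j$ consist of the $\lfloor\theta m\rfloor$ rows with the largest estimates. Since $\sum_i\sigma_i^2\le C$, we have $\sigma_i^2\le5C/(\theta m)$ outside $S_j$. Add $\lceil\log^2n\rceil$ fresh normalized samples to the list. Finally put
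\[
H_{j+1}=H_j+P_j,\qquad P_j=C^{-1}\cA_{S_j}^\T\cA_{S_j},
\]
where $\cA_S$ keeps only the rows in $S$.

Since $\norm{H_j}_{\rm op}=O(\log n)$, a Taylor polynomial of degree $\lceil\log^2n\rceil$ computes each sample with negligible error, also under the stated errors in the products. This gives the claimed cost. The bounds below have room to absorb such errors.

We have $0\preceq P_j\preceq I$ and $\vp_0^\T P_j\vp_0\le(\kappa+K\sqrt\theta)^2=4\kappa^2$. Hence for all $j\le j_0+1$,
\[
\log\Tr e^{-H_j}\ge-\vp_0^\T H_j\vp_0\ge4\ep\beta-4\kappa^2j_0\ge3\ep\beta.
\]
The Golden--Thompson inequality and $e^{-P_j}\preceq I-P_j/2$ give
\[
\log\Tr e^{-H_{j+1}}\le\log\Tr e^{-H_j}-\tfrac12\Tr(X_jP_j).
\]
As $\log\Tr e^{-H_1}\le2C\beta$, some $j\le j_0$ has $\Tr(X_jP_j)\le4C/N$. The entropy of $X_j$ is at most $\log d$, so
\[
\beta\Tr(X_j\cQ)\le\Tr(X_jH_j)\le\log d-\log\Tr e^{-H_j}\le-2\ep\beta.
\]

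Let $\vxi\sim N(0,X_j)$ be a fresh sample, and let $K_1^2=15N/\theta$. Since $\E|(\cA\vxi)_i|^4\le3\sigma_i^4$,
\[
\E\dist(\cA\vxi,\cB_{K_1})^2\le C\Tr(X_jP_j)+\frac{3m}{K_1^2}\sum_{i\notin S_j}\sigma_i^4\le\frac{5C^2}N.
\]
Therefore the random variable
\[
\Xi=\cQ(\vxi)+\ep\norm\vxi^2+C\kappa'^{-2}\dist(\cA\vxi,\cB_{K_1})^2
\]
has mean at most $-\ep/2$. Its second moment is bounded, so $\Xi\le-\ep/4$ with probability bounded below. With high probability this happens for one of the fresh samples. That sample satisfies
\[
\cQ(\vxi)\le-\ep\norm\vxi^2,\qquad\dist(\cA\vxi,\cB_{K_1})\le\kappa'\norm\vxi,\qquad\norm\vxi^2\ge\ep/(4C).
\]
Take $\vp=\vxi/\norm\vxi$ and $K'=2K_1\sqrt{C/\ep}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
The restriction $B$ of $A$ to $\vx^\perp$ is standard Gaussian and independent of $\vy$. By the min-max principle,
\[
\lambda_2\le\max_{\norm\vw=1}\frac\delta m\sum_i\tilde T(y_i)(B\vw)_i^2.
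\]
Gordon's comparison inequality \cite{Gordon,TOH}, applied to $\min_{\vw,\vu}\norm{B\vw-\vu}$, gives for every compact $\mathcal U\subset\R^m$
\[
\PP(B\vw\in\mathcal U\text{ for some unit }\vw)\le2\,\PP\big(\dist(\vg,\mathcal U)\le\norm\vh\big),
\]
where $\vg\in\R^m$ and $\vh\in\R^{n-1}$ are independent standard Gaussian vectors. Condition on $\vy$ and take
\[
\mathcal U=\Big\{\vu:\ \norm\vu\le L\sqrt m,\ \ \frac\delta m\sum_i\tilde T(y_i)u_i^2\ge\lambda\Big\}.
\]
For $\tau>0$ with $\tau\sup\tilde T<1$, completing the square gives
\[
\tilde Tu^2\le\frac{\tilde Tg^2}{1-\tau\tilde T}+\frac{(u-g)^2}\tau .
\]
By the law of large numbers, $\PP(\lambda_2\ge\lambda)\to0$ whenever
\[
\lambda>\frac1\tau+\delta\,\E\frac{\tilde T}{1-\tau\tilde T}.
\]
Note that $\sup\tilde T<1$ and $\tilde T/(1-\tilde T)=T$. At $\tau=1$ the right side equals $1$, and its derivative is $-1+\delta\E T^2<0$. Taking $\tau$ slightly larger than $1$ proves the lemma.
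\end{proof}

\begin{proof}[Proof that $1<\delta_*\le1.9$]
Write $\rho=\sqrt q$ and $s=\sqrt{1-q}$. We have
\[
1-J(q)=s^{-2}\,\E\Var(G|\Omega,Y)=s^{-2}\,\E\big[Y^2\cosh^{-2}(\rho\Omega Y/s^2)\big].
\]
The event $\{|\Omega|\le s\le Y\le2s\}$ has probability at least $cs$. So $J(q)\le1-cs<q$ for small $s$, and $\delta_*>1$.

For the upper bound, let $\alpha=\arcsin\rho$ and $\kappa=\E|G\Omega|=\frac2\pi(s+\rho\alpha)$; this expectation is computed in \cite{CHLW}. Put $f=Y\sgn\Omega-\kappa\Omega$. Then $\E f^2=1-\kappa^2$, and Gaussian integration by parts gives $\E Nf=s\,\E\sgn(G\Omega)=2s\alpha/\pi$. By the Cauchy--Schwarz inequality,
\[
\frac q{J(q)}\le\frac{\pi^2}4\cdot\frac q{\alpha^2}\cdot\frac{1-\kappa^2}{1-q}.
\]
The power series of $\arcsin^2$ gives $\alpha^2\ge q(1+q/3+8q^2/45)$. For $q\ge2/3$ we use $\kappa\ge\rho$, and the bound is at most $\pi^2/(4\cdot1.3)<1.9$. For $q\le2/3$ we use $\kappa\ge\frac2\pi(1+q/2)$, and the bound is at most
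\[
\frac{\pi^2/4-(1+q/2)^2}{(1-q)(1+q/3)}\le1.9.\qedhere
\]
\end{proof}

\end{document}
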